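# A short proof of the Helson-type theorems of Defant and Schoolmann

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Defant and Schoolmann on almost sure convergence of general Dirichlet series, including their maximal inequalities. For $p=1$ we write each partial sum as a dyadic sum of shifted Fejér means. Positivity of the Fejér kernel then bounds all partial sums by explicit multiples of one integrable function. This also gives Bayart's later strengthening. For $1<p<\infty$ we round the frequencies to integers and apply the classical Carleson–Hunt inequality, with no loss in the constant.

## 1. The theorem

Let $0\le\lambda_1<\lambda_2<\dots\to\infty$ be a frequency, and let $(G,\beta)$ be a $\lambda$-Dirichlet group. This means that $G$ is a compact abelian group, $\beta:\mathbb R\to G$ is a continuous homomorphism with dense range, and there are characters $h_n$ of $G$ with
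$$h_n(\beta(t))=e^{-i\lambda_nt}.$$
We use normalized Haar measure on $G$. The space $H_p^\lambda(G)$ consists of the $f\in L_p(G)$ whose Fourier transform is supported on $\{h_n\}$. For such $f$ put
$$a_n=\widehat f(h_n),\qquad S_Nf=\sum_{n\le N}a_nh_n,\qquad f_\omega(t)=f(\omega\beta(t)).$$
The series $D=\sum a_ne^{-\lambda_ns}$ arising in this way form the Hardy space $\mathcal H_p(\lambda)$. The *vertical limits* of $D$ are the series
$$D^\omega(s)=\sum_n a_nh_n(\omega)e^{-\lambda_ns},\qquad \omega\in G,$$
and $D_N^\omega$ denotes the $N$th partial sum. Let $P_u(t)=u/(\pi(u^2+t^2))$ be the Poisson kernel.

Landau's condition is
$$\forall\delta>0\ \ \exists c>0\ \ \forall n:\qquad \lambda_{n+1}-\lambda_n\ge c\,e^{-e^{\delta\lambda_n}}.\tag{LC}$$
It is weaker than Bohr's condition (BC), which requires $\lambda_{n+1}-\lambda_n\ge ce^{-l\lambda_n}$ for some $c,l>0$.

The Carleson–Hunt theorem [4, 11] states that, for $1<p<\infty$ and $g\in L_p(\mathbb T)$,
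$$\Big\|\sup_{m\ge0}\Big|\sum_{|k|\le m}\widehat g(k)e^{ikt}\Big|\Big\|_{L_p(\mathbb T)}\le CH_p\,\|g\|_{L_p(\mathbb T)},\tag{CH}$$
where $CH_p<\infty$ denotes the best constant.

**Theorem.** *Let $f\in H_p^\lambda(G)$.*

**(A)** *If $1<p<\infty$ and $\lambda$ is arbitrary, then*
$$\big\|\sup_N|S_Nf|\big\|_p\le CH_p\|f\|_p,$$
*and $S_Nf\to f$ almost everywhere. For almost every $\omega$, the series $D^\omega(it)$ converges to $f_\omega(t)$ for almost every $t\in\mathbb R$.*

**(B)** *If $1\le p\le\infty$ and $\lambda$ satisfies (LC), then for every $u>0$*
$$\Big\|\sup_{\sigma\ge u}\,\sup_N\Big|\sum_{n\le N}a_ne^{-\sigma\lambda_n}h_n\Big|\Big\|_p\le C(u,\lambda)\|f\|_p,$$
*where the constant depends only on $u$ and $\lambda$.*

**(C)** *Under the hypotheses of (A) or of (B), for all $\omega$ outside one null set, $D^\omega$ converges on $\operatorname{Re}s>0$ and*
$$D^\omega(u+it)=(f_\omega*P_u)(t)\qquad\text{for all }u>0,\ t\in\mathbb R.$$

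This contains the main result of Defant and Schoolmann, namely Synopses I and II of [5], which are their Theorems 2.1, 2.2, 3.1, 3.2, 4.1 and 4.2. They prove the strong inequality in (B) under (BC), and a weak-type $(1,1)$ inequality under (LC). Their formulation by time averages is deduced in Section 6. The applications in [5, Section 5] are not treated here.

### Previous proofs

Helson [10] proved almost sure convergence on $\operatorname{Re}s>0$ for $p=2$ under (BC). Bayart [1] proved it for $p=1$ and $\lambda=(\log n)$.

Part (A) goes back to Hedenmalm and Saksman [9] for $p=2$ and $\lambda=(\log n)$, and to Duy [7] for general $\lambda$ and a particular group. The form above is from [5]. The proof there chooses a rationally independent basis for the frequencies, lifts to a multidimensional torus, approximates a direction by rational ones, and makes a unimodular change of variables in order to use a technique of Fefferman [8].

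For $p=1$, [5] gives two separate arguments. The one under (LC) uses Riesz means of varying order and a Hardy–Littlewood maximal theorem on $G$, taken from [6, 12]. The one under (BC) uses a Perron formula in $L_{1+\varepsilon}(\mathbb R)$ and the Hausdorff–Young inequality.

The strongest earlier result that I know, which also has the simplest earlier proof, is due to Bayart [2, Theorem 4.1]. It gives (B) under a condition (NC) weaker than (LC). His proof enlarges the frequency, estimates the integrals of oscillating trapezoid kernels with variable parameters, and linearizes a truncated maximal operator. It then interpolates between $p=1$ and $p=\infty$ and passes from the truncated to the full maximal function. He also shows that some condition on $\lambda$ is needed when $p=1$ [2, Theorem 4.9].

### What is new

The contribution is the proof.

* Part (B) and the case $p=1$ of (C) follow by partial summation from one pointwise inequality, the Proposition in Section 3. That inequality holds for every frequency, and its majorant is a fixed positive average of $|f|$. I have not seen it in the literature. Its proof is a telescoping identity. It needs no oscillating kernel estimate, maximal theorem, linearization, interpolation or change of frequency. Convergence follows directly, without a density argument, and a few more lines cover (NC).
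* Part (A) is reduced directly to the circle. No basis, multidimensional torus or unimodular change of variables is needed.

The only deep result used is (CH), and it is not used under the hypotheses of (B). It cannot be avoided in (A), since (A) for $\lambda=(0,1,2,\dots)$ is the Carleson–Hunt theorem for $H_p(\mathbb T)$. That statement is equivalent to (CH) up to a factor $2$ in the constant.

Several ingredients are classical. Formula (1) below is Saksman's vertical convolution formula; see [2, Theorem 2.4]. Smoothing a cutoff inside a gap of the frequency is an old idea, also used in [2]. The decomposition by dyadic scales is in the spirit of Rademacher and Menshov. Averaging a one-variable inequality over translates is Calderón's transference idea [3].

## 2. Averages along the flow

We take Borel representatives of functions $g$ on $G$. Then $(\omega,t)\mapsto g(\omega\beta(t))$ is product measurable, because $\mathbb R$ has a countable base.

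For $k\in L_1(\mathbb R)$ and $g\in L_p(G)$, $1\le p\le\infty$, put
$$T_kg(\omega)=\int_{\mathbb R}g(\omega\beta(t))\,k(t)\,dt,\qquad \widehat k(x)=\int_{\mathbb R}k(t)e^{-ixt}\,dt.$$
By Fubini's theorem, Minkowski's inequality and the invariance of Haar measure, the first integral converges absolutely almost everywhere and $\|T_kg\|_p\le\|k\|_1\|g\|_p$. Also, for each character $\gamma$,
$$\widehat{T_kg}(\gamma)=\widehat g(\gamma)\int_{\mathbb R}\gamma(\beta(t))k(t)\,dt.$$
In particular, for $f\in H_1^\lambda(G)$,
$$T_kf\ \text{ has Fourier series }\ \sum_n\widehat k(\lambda_n)\,a_nh_n.\tag{1}$$

Let $\Delta(x)=\max(1-|x|,0)$ be the tent function. The Fejér kernel
$$K_r(t)=\frac{1-\cos rt}{\pi rt^2},\qquad r>0,$$
is nonnegative, has integral $1$, and satisfies $\widehat{K_r}(x)=\Delta(x/r)$. For $j\in\mathbb Z$ let $A_j=T_{K_{2^j}}$. This is a contraction on every $L_p(G)$.

Apply (1) with $k(t)=e^{ict}K_{2^j}(t)$, where $c\in\mathbb R$. The Fourier series is then a finite sum, so it equals $T_kf$ almost everywhere. Since $|k|=K_{2^j}$, we obtain
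$$\Big|\sum_n\Delta\Big(\frac{\lambda_n-c}{2^j}\Big)a_nh_n\Big|\le A_j|f|\qquad\text{almost everywhere.}\tag{2}$$
The right side depends on the width of the tent but not on its position $c$. This is what allows us to treat all partial sums at once.

## 3. One majorant for all partial sums

Let $J_N$ be the least integer $J\ge0$ such that
$$2^J\ge\lambda_N+1\qquad\text{and}\qquad 2^{-J}\le\lambda_{N+1}-\lambda_N.\tag{3}$$

**Proposition.** *Let $\lambda$ be any frequency, $1\le p\le\infty$ and $f\in H_p^\lambda(G)$. Put*
$$F=\sum_{j\in\mathbb Z}\frac{A_j|f|}{(1+|j|)^2}.$$
*Then $\|F\|_p\le3\|f\|_p$, and almost everywhere*
$$|S_Nf|\le(1+J_N)^2\,F\qquad\text{for all }N.$$

*Proof.* The norm bound follows from $\sum_{j\in\mathbb Z}(1+|j|)^{-2}<3$.

Let $\rho(y)=\min(\max(y,0),1)$ be the ramp function. Checking the four intervals determined by $0,1,2$ shows that
$$\rho(y)-\rho(y/2)=\tfrac12\Delta(y-1)\quad(y\in\mathbb R),\qquad \rho(y)=\Delta(y-1)\quad(y\le1).$$
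By telescoping, a steep ramp is therefore a sum of tents, one of each dyadic width:
$$\rho(2^Jy)=\frac12\sum_{j=-J}^{J-1}\Delta(2^{-j}y-1)+\Delta(2^{-J}y-1)\qquad(y\le2^J).\tag{4}$$

Fix $N$, and put $J=J_N$ and $y_n=\lambda_N+2^{-J}-\lambda_n$. By (3) we have $y_n\le2^J$ for all $n$, and $y_n\le0$ for $n>N$. For $n\le N$ we have $y_n\ge2^{-J}$. Hence
$$S_Nf=\sum_n\rho(2^Jy_n)\,a_nh_n.$$
Insert (4). As a function of $\lambda_n$, the factor $\Delta(2^{-j}y_n-1)$ is the tent in (2) with $c=\lambda_N+2^{-J}-2^j$. Thus, almost everywhere,
$$|S_Nf|\le\sum_{|j|\le J}A_j|f|\le(1+J)^2F.$$
There are only countably many $N$, so one null set suffices. ∎

For $\delta>0$ define
$$M_\delta f=\sup_Ne^{-\delta\lambda_N}|S_Nf|.$$
Condition (LC), applied with $\delta/2$, gives $J_N=O(e^{\delta\lambda_N/2})$. So under (LC) the Proposition yields
$$\|M_\delta f\|_p\le C(\delta,\lambda)\|f\|_p\qquad(\delta>0,\ 1\le p\le\infty).\tag{5}$$

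## 4. Proof of (A)

Write $S^*f=\sup_N|S_Nf|$. First let $f=\sum_{n\le L}a_nh_n$ be a polynomial, and let $0<\varepsilon<1/2$.

By Dirichlet's simultaneous approximation theorem (the pigeonhole principle in $\mathbb R^L/\mathbb Z^L$), there are arbitrarily large $q>0$ for which integers $k_n$ exist with
$$|q\lambda_n-k_n|\le\varepsilon\qquad(n\le L).$$
Take $q$ so large that $q(\lambda_{n+1}-\lambda_n)>1$ for $n<L$. Then $0\le k_1<\dots<k_L$.

On $G\times[-\pi,\pi]$, with normalized product measure, compare for $N\le L$ the functions
$$g_N(\omega,t)=\sum_{n\le N}a_nh_n(\omega)e^{ik_nt},\qquad S_Nf(\omega\beta(-qt))=\sum_{n\le N}a_nh_n(\omega)e^{iq\lambda_nt}.$$
They differ by at most $\eta=\pi\varepsilon\sum_{n\le L}|a_n|$. For fixed $\omega$, each $g_N(\omega,\cdot)$ is a Fourier partial sum of $g_L(\omega,\cdot)$, so (CH) applies in $t$. For fixed $t$, translation by $\beta(-qt)$ preserves Haar measure. Therefore
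$$\|S^*f\|_p\le\big\|\max_{N\le L}|g_N|\big\|_p+\eta\le CH_p\|g_L\|_p+\eta\le CH_p(\|f\|_p+\eta)+\eta.$$
Letting $\varepsilon\to0$ proves the maximal inequality for polynomials.

Now let $f\in H_p^\lambda(G)$. By (1), $f_j=A_jf$ is a polynomial in $H_p^\lambda(G)$. It tends to $f$ in $L_p$ as $j\to+\infty$, because the Fejér kernels form an approximate identity and translation is continuous in $L_p(G)$. In the inequality
$$\big\|\max_{N\le L}|S_Nf_j|\big\|_p\le CH_p\|f_j\|_p$$
let $j\to\infty$ and then $L\to\infty$. This gives $\|S^*f\|_p\le CH_p\|f\|_p$.

Next,
$$\limsup_N|S_Nf-f|\le S^*(f-f_j)+|f-f_j|,$$
and the right side tends to $0$ in $L_p$. Hence $S_Nf\to f$ outside a Borel null set $E$. By Fubini's theorem, for almost every $\omega$ we have $\omega\beta(t)\notin E$ for almost every $t$. Since $D_N^\omega(it)=S_Nf(\omega\beta(t))$, the last assertion of (A) follows. ∎

## 5. Proof of (B) and (C)

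Partial summation gives
$$D_N^\omega(s)=S_Nf(\omega)\,e^{-\lambda_Ns}+\sum_{n<N}S_nf(\omega)\int_{\lambda_n}^{\lambda_{n+1}}se^{-sx}\,dx.$$
Suppose that $M=M_\delta f(\omega)<\infty$ and $\sigma=\operatorname{Re}s>\delta$. The first term has modulus at most $Me^{-(\sigma-\delta)\lambda_N}$. The $n$th summand has modulus at most $M|s|\int_{\lambda_n}^{\lambda_{n+1}}e^{-(\sigma-\delta)x}\,dx$. Thus $D^\omega$ converges locally uniformly on $\operatorname{Re}s>\delta$, and
$$\sup_N|D_N^\omega(s)|\le\Big(1+\frac{|s|}{\sigma-\delta}\Big)M_\delta f(\omega).\tag{6}$$

**Proof of (B).** Take $\delta=u/2$ and real $s=\sigma\ge u$ in (6). The maximal function in (B) is then at most $3M_{u/2}f$, and (5) applies. ∎

**Proof of (C).** In both cases $M_\delta f\in L_1(G)$ for every $\delta>0$. This follows from (5) in case (B), and from $M_\delta f\le S^*f$ in case (A). Taking $\delta=1,\frac12,\frac13,\dots$ shows that, for almost every $\omega$, the series $D^\omega$ converges locally uniformly on $\operatorname{Re}s>0$.

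To identify the sum, fix $s=u+it$ with $u>0$. By (6) and dominated convergence, $D_N^\omega(s)\to D^\omega(s)$ in $L_1(G)$ as functions of $\omega$. So $\omega\mapsto D^\omega(s)$ has Fourier series $\sum a_ne^{-\lambda_ns}h_n$.

On the other hand, $(f_\omega*P_u)(t)=T_kf(\omega)$ for $k(y)=P_u(t-y)$, and $\widehat k(\lambda_n)=e^{-\lambda_ns}$. By (1), this function of $\omega$ has the same Fourier series. Hence, outside one null set,
$$D^\omega(u+it)=(f_\omega*P_u)(t)\qquad\text{for all rational }u>0\text{ and }t.$$
The left side is continuous in $(u,t)$. By dominated convergence, so is the right side whenever $\int|f_\omega|P_1=T_{P_1}|f|(\omega)$ is finite, which holds for almost every $\omega$. The identity therefore extends to all $u>0$ and $t\in\mathbb R$. ∎

This completes the proof of the Theorem.

## 6. Two complements

**The other formulations in [5].** Setting $t=0$ in (C) gives [5, Theorem 3.2(ii)], with a null set independent of $u$.

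Theorems 2.1 and 4.1 of [5] express the maximal inequalities, for $p<\infty$, through time averages. The flow $\omega\mapsto\omega\beta(t)$ is ergodic because $\beta$ has dense range. So for $0\le\Phi\in L_p(G)$, Birkhoff's ergodic theorem gives
$$\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\Phi(\omega\beta(t))^p\,dt=\|\Phi\|_p^p\qquad\text{for almost every }\omega.$$
As in [5], those statements follow by applying this to the maximal functions in (A) and (B).

**Bayart's condition.** Parts (B) and (C) remain true when (LC) is replaced by the condition of [2]:
$$\forall\delta>0\ \exists C\ \forall N\ \exists m>N:\qquad\log\frac{\lambda_m+\lambda_N}{\lambda_m-\lambda_N}+(m-N)\le Ce^{\delta\lambda_N}.\tag{NC}$$
Indeed, given $m>N$, define $J$ by (3) with $\lambda_m$ in place of $\lambda_{N+1}$. In the proof of the Proposition, $\rho(2^Jy_n)$ now equals $1$ for $n\le N$, equals $0$ for $n\ge m$, and lies in $[0,1]$ in between. Since $|a_n|\le\|f\|_1$, that proof gives
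$$|S_Nf|\le(1+J)^2F+(m-N-1)\|f\|_1\qquad\text{almost everywhere.}$$
Choose $m$ by (NC) with $\delta/2$. As $\lambda_m+\lambda_N\ge\lambda_2>0$, both $J$ and $m-N$ are $O(e^{\delta\lambda_N/2})$. Hence $M_\delta f\le C(\delta,\lambda)(F+\|f\|_1)$. This gives (5), and Section 5 applies unchanged.

## References

1. F. Bayart, *Hardy spaces of Dirichlet series and their composition operators*, Monatsh. Math. 136 (2002), 203–236.
2. F. Bayart, *Convergence and almost sure properties in Hardy spaces of Dirichlet series*, Math. Ann. 382 (2022); arXiv:2101.02990.
3. A. P. Calderón, *Ergodic theory and translation-invariant operators*, Proc. Nat. Acad. Sci. USA 59 (1968), 349–353.
4. L. Carleson, *On convergence and growth of partial sums of Fourier series*, Acta Math. 116 (1966), 135–157.
5. A. Defant and I. Schoolmann, *Variants of a theorem of Helson on general Dirichlet series*, J. Funct. Anal. 279 (2020); arXiv:1909.11990.
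6. A. Defant and I. Schoolmann, *Riesz means in Hardy spaces on Dirichlet groups*, arXiv:1908.06458.
7. T. K. Duy, *On convergence of Fourier series of Besicovitch almost periodic functions*, Lith. Math. J. 53 (2013), 264–279.
8. C. Fefferman, *On the convergence of multiple Fourier series*, Bull. Amer. Math. Soc. 77 (1971), 744–745.
9. H. Hedenmalm and E. Saksman, *Carleson's convergence theorem for Dirichlet series*, Pacific J. Math. 208 (2003), 85–109.
10. H. Helson, *Compact groups and Dirichlet series*, Ark. Mat. 8 (1969), 139–143.
11. R. A. Hunt, *On the convergence of Fourier series*, in: Orthogonal Expansions and their Continuous Analogues, Southern Illinois Univ. Press, 1968, 235–255.
12. I. Schoolmann, *On Bohr's theorem for general Dirichlet series*, arXiv:1812.04925.

Theorem numbers in [2] and [5] refer to the arXiv versions.
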